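\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Vv}{{\mathcal V}}
\newcommand{\Ww}{{\mathcal W}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\Sp}{\mathrm{Spin}(7)}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

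\title[The $h$-principle for torsion classes]{The Fr\"olicher-Nijenhuis bracket and the $h$-principle for $G_2$- and $\Sp$-structures on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The torsion of a $G_2$- or $\Sp$-structure is encoded in the Fr\"olicher-Nijenhuis bracket of its triple cross product. We show that on a closed manifold there is no obstruction to removing all irreducible components of this bracket except the largest one. More precisely, the spaces of purely coclosed $G_2$-structures and of balanced $\Sp$-structures are weakly homotopy equivalent to the spaces of all $G_2$- and $\Sp$-structures. In particular, every closed spin $7$-manifold carries a purely coclosed $G_2$-structure, and every $\Sp$-structure on a closed manifold is a $C^0$-limit of balanced ones.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
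\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A $G_2$-structure $\varphi\in\Om^3(M^7)$ determines a metric, a $4$-form $\psi=\ast\varphi$ and a triple cross product $\chi\in\Om^3(M^7,TM^7)$. A $\Sp$-structure $\Phi\in\Om^4(M^8)$ determines a metric and a triple cross product $P\in\Om^3(M^8,TM^8)$. The torsion of these structures takes values in the sums of irreducible modules
\[
V_1\oplus V_7\oplus V_{14}\oplus V_{27}\qquad\mbox{and}\qquad W_8\oplus W_{48},
\]
respectively. The four components in the $G_2$-case are the torsion forms $\tau_0,\tau_1,\tau_2,\tau_3$, and the $W_8$-component in the $\Sp$-case is the Lee form $\theta$. The vanishing of some of the components defines the $16$ classes of Fern\'andez and Gray \cite{FG} and the $4$ classes of Fern\'andez \cite{Fe}. Kawai, L\^e and Schwachh\"ofer \cite{KLS} showed that the Fr\"olicher-Nijenhuis brackets $[\chi,\chi]^{FN}$ and $[P,P]^{FN}$ determine the torsion, component by component. These brackets are thus the analogues of the Nijenhuis tensor of an almost complex structure.

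As in almost complex geometry, the global problem is to decide how much of the bracket can be removed on a given closed manifold. In general one cannot remove all of it, since special holonomy restricts the topology. The main positive result is due to Crowley and Nordstr\"om \cite{CN}, who proved the $h$-principle for coclosed $G_2$-structures, that is, for the class $V_1\oplus V_{27}$.

If only the largest component survives, then a $G_2$-structure is called \emph{purely coclosed} and a $\Sp$-structure is called \emph{balanced}. The defining equations are
\[
d\psi=0,\quad \varphi\wedge d\varphi=0\qquad\mbox{and}\qquad \theta=0,
\]
respectively. These structures solve the Killing spinor equations of string theory with constant dilaton \cite{FI}, \cite{Iv}. Compact examples have been found by explicit constructions, notably on homogeneous spaces and nilmanifolds; see \cite{CMS}, \cite{BMR}, \cite{BGM}, \cite{MM}. To our knowledge, it was not known whether their existence restricts the topology of the manifold. We show that it does not, and we determine the weak homotopy type of the space of these structures. All spaces of structures carry the $C^\infty$-topology.

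\begin{theorem}\label{thm:G2}
Let $M^7$ be a closed oriented manifold, and let $f\in C^\infty(M^7)$ and $\beta\in\Om^1(M^7)$.
\begin{enumerate}
\item The inclusion of the space of coclosed $G_2$-structures with $\tau_0=f$ into the space of all $G_2$-structures is a weak homotopy equivalence. Moreover, every $G_2$-structure, with $4$-form $\psi_0$, is a $C^0$-limit of $G_2$-structures for which $\tau_0=f$ and $\psi-\psi_0$ is exact.
\item The $G_2$-structures with $\tau_0=f$ and $\tau_1=\beta$ are $C^0$-dense in the space of all $G_2$-structures, and their inclusion is a weak homotopy equivalence.
\end{enumerate}
\end{theorem}

Taking $f=0$, we see that every closed spin $7$-manifold has a purely coclosed $G_2$-structure in each homotopy class. In the language of \cite{KLS}, the bracket $[\chi,\chi]^{FN}$ can always be made a trace-free symmetric endomorphism.

\begin{theorem}\label{thm:Spin}
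Let $M^8$ be a closed manifold and $\beta\in\Om^1(M^8)$. The $\Sp$-structures with Lee form $\theta=\beta$ are $C^0$-dense in the space of all $\Sp$-structures, and their inclusion is a weak homotopy equivalence.
\end{theorem}

Hence $M^8$ has a balanced $\Sp$-structure if and only if it has any $\Sp$-structure. By \cite[Chapter IV, \S10]{LM}, this means that $M^8$ is spin and that $p_1^2-4p_2+8e=0$ for a suitable orientation, where $e$ is the Euler class.

The two theorems solve the existence problem for the eight Fern\'andez-Gray classes containing $V_{27}$ and for the two Fern\'andez classes containing $W_{48}$. They also imply that every closed spin $7$-manifold is a minimal hypersurface in an incomplete torsion-free $\Sp$-manifold. Our method does not apply to closed $G_2$-structures, whose existence on $S^7$ is listed as an open problem in \cite{FF}.

The conditions $\tau_0=f$ and $\theta=\beta$ are nonlinear equations rather than open relations on a potential, so the argument of \cite{CN} does not reach them. We derive both theorems from a general $h$-principle for smooth solutions of underdetermined quasilinear equations, Theorem \ref{thm:general}. Its hypothesis is that the kernel of the principal symbol is a bracket generating distribution. For the torsion, the relevant brackets turn out to be the values of the triple cross product.

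The oscillating perturbations in the proof go back to Nash \cite{Na} and to Gromov's convex integration \cite{Gr}. Moving transversally to a distribution by means of small loops is the idea behind the Chow-Rashevskii theorem. Our treatment of singular solutions is modelled on the second order openness criteria of control theory \cite[Chapter 20]{AS}.

Section \ref{sec:pre} fixes the conventions and describes the equations we consider. The general $h$-principle is proved in Section \ref{sec:general}. In Section \ref{sec:symbol} we verify its hypothesis and deduce Theorems \ref{thm:G2} and \ref{thm:Spin}. Section \ref{sec:classes} contains the applications, and the appendix collects three standard analytic lemmas.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:pre}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Torsion forms and the Fr\"olicher-Nijenhuis bracket}

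As in \cite{KLS}, the model forms are
\begin{align}
\nonumber \varphi&=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356},\\
\label{eq:psi} \psi&=e^{4567}+e^{2367}+e^{2345}+e^1\wedge(e^{357}-e^{346}-e^{256}-e^{247}),
\end{align}
and $\Phi=e^0\wedge\varphi+\psi$. On an oriented $7$-manifold we consider only $G_2$-structures inducing the given orientation. The map $\varphi\mapsto\psi$ identifies them with the sections of an open subbundle $\Lambda^4_+\subset\Lambda^4T^*M$. The torsion forms are defined by \cite{Br1}
\[
d\varphi=\tau_0\psi+3\tau_1\wedge\varphi+\ast\tau_3,\qquad d\psi=4\tau_1\wedge\psi+\tau_2\wedge\varphi,
\]
with $\tau_2\in\Om^2_{14}$ and $\tau_3\in\Om^3_{27}$. The Lee form of a $\Sp$-structure is defined by
\begin{equation}\label{eq:Lee}
7\la\theta,\eta\ra=\la d\Phi,\eta\wedge\Phi\ra\qquad\mbox{for all $1$-forms $\eta$},
\end{equation}
so that $\theta\wedge\Phi$ is the $W_8$-component of $d\Phi$.

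By \cite[Section 5]{KLS}, the bracket $[\chi,\chi]^{FN}$ and the $\Lambda^6_7$-part of $[P,P]^{FN}$ are the images of the torsion under equivariant isomorphisms. The modules involved are multiplicity free. Hence the components of $[\chi,\chi]^{FN}$ are nonzero constant multiples of $\tau_0,\dots,\tau_3$, and the $W_8$-component of the $\Lambda^6_7$-part of $[P,P]^{FN}$ is a nonzero constant multiple of $\theta$.

For the structure $\Phi=e^0\wedge\varphi+\psi$ on $\R\times M^7$ we have $d\Phi=-e^0\wedge d\varphi+d\psi$. Since $|\psi|^2=7$, $|\eta\wedge\varphi|^2=4|\eta|^2$ and $|\eta\wedge\psi|^2=3|\eta|^2$ for $\eta\in T^*M^7$, equation (\ref{eq:Lee}) gives
\begin{equation}\label{eq:product}
\theta=-\tau_0\,e^0+\tfrac{24}{7}\tau_1 .
\end{equation}

\subsection{Quasilinear operators}\label{subs:quasi}

Let $M$ be a closed Riemannian manifold, and let $\Vv,\Ww$ be Euclidean vector bundles over $M$ with connections. Let $\Oo\subset\Vv$ be open. For sections $u$ of $\Oo$ we consider an operator
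\[
\Dd(u)=\sigma_u(\nabla u)+\rho(u).
\]
Here the linear map $\sigma_v:T_x^*M\otimes\Vv_x\to\Ww_x$ and the vector $\rho(v)\in\Ww_x$ depend smoothly on $v\in\Oo$, and $x$ denotes the base point of $v$. A \emph{solution} is a section with $\Dd(u)=0$. We write $\p_w$ for the derivative along the fibre $\Oo_x$ in the direction $w\in\Vv_x$.

Fix $p>\dim M$, and let $L^p_k$ denote the Sobolev spaces. The embedding $L^p_1\subset C^0$ is compact, and $\Dd$ is a smooth map from the $L^p_1$-sections of $\Oo$ to $L^p(\Ww)$. Its linearization at $u$ is denoted by $L_u$.

We vary sections by elements of a closed subspace $X\subset L^p_1(\Vv)$, in one of the following two settings.
\begin{itemize}
\item[(I)] $X=L^p_1(\Vv)$. We put $\Vv_\xi=\Vv_x$ for $\xi\in T^*_xM$, and $\Pi=0$.
\item[(II)] $\Vv=\Lambda^kT^*M$ with the Levi-Civita connection, and $X$ consists of the exact forms. We put $\Vv_\xi=\xi\wedge\Lambda^{k-1}T^*_xM$, and we let $1-\Pi$ be the Hodge projection onto the exact forms. Then
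\begin{equation}\label{eq:Hodge}
\|\Pi w\|_{L^p_1}\le C\big(\|dw\|_{L^p}+\|w\|_{L^p}\big).
\end{equation}
\end{itemize}
A solution $u$ is called \emph{regular} if $L_u(X)=L^p(\Ww)$.

For $\xi\in T^*_xM$, we regard the principal symbol as a $\Ww_x$-valued $1$-form $\alpha_\xi$ on the fibre $\Oo_x$, given by $\alpha_\xi|_v(a)=\sigma_v(\xi\otimes a)$.

\begin{definition}
The operator $\Dd$ is \emph{bracket generating} if the following holds for all $x\in M$ and $v\in\Oo_x$.
\begin{itemize}
\item[(H1)] For each $\xi\ne0$, the form $\alpha_\xi|_v$ maps $\Vv_\xi$ onto $\Ww_x$.
\item[(H2)] The vectors $d\alpha_\xi|_v(a,b)$, where $\xi\neq0$ and $a,b\in\Vv_\xi\cap\ker\alpha_\xi|_v$, span $\Ww_x$.
\end{itemize}
\end{definition}

For a smooth section $u$ of $\Oo$, let $(\sigma_u\nabla)^*$ be the formal adjoint of the operator $w\mapsto\sigma_u(\nabla w)$. We put
\[
J_u=(\sigma_u\nabla)^*\quad\mbox{in setting (I)},\qquad J_u=dd^*(\sigma_u\nabla)^*\quad\mbox{in setting (II)}.
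\]
This operator has order $m=1$ or $m=3$, and it maps $L^p_{m+1}(\Ww)$ to $X$. Up to a nonzero factor, the principal symbol of $L_uJ_u$ is $\alpha_\xi\pi_\xi\alpha_\xi^*$, where $\pi_\xi$ is the orthogonal projection onto $\Vv_\xi$. Thus (H1) implies that $L_uJ_u$ is elliptic.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The $h$-principle for bracket generating operators}\label{sec:general}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout this section, $\Dd$ is bracket generating. A \emph{family} depends continuously on a parameter $z$ in a compact metric space $Z$. For smooth sections, continuity refers to the $C^\infty$-topology. Our aim is the following result.

\begin{theorem}\label{thm:general}
\begin{enumerate}
\item Every smooth section $u$ of $\Oo$ is a $C^0$-limit of smooth regular solutions in $u+X$.
\item Let $\Aa$ be a set of smooth sections of $\Oo$ which contains, along with each $u$, all smooth sections of $\Oo$ in $u+X$. Then the inclusion of $\{u\in\Aa\mid\Dd(u)=0\}$ into $\Aa$ is a weak homotopy equivalence.
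\end{enumerate}
\end{theorem}

\subsection{Oscillating sections}\label{subs:osc}

We fix a compact set $\Kk\subset\Oo$.

\begin{lemma}\label{lem:data}
There are functions $t_j\in C^\infty(M)$ and smooth, compactly supported, fibre preserving maps $a_j,b_j:\Oo\to\Vv$, for $j=1,\dots,N$, with the following properties. Here $\xi_j=dt_j$, and $S_j\subset M$ is the projection of the union of the supports of $a_j$ and $b_j$.
\begin{enumerate}
\item $\xi_j\neq0$ on $S_j$, and $\xi_i\pm\xi_j\ne0$ on $S_i\cap S_j$ for $i\ne j$.
\item $a_j(v)$ and $b_j(v)$ lie in $\Vv_{\xi_j}\cap\ker\alpha_{\xi_j}|_v$.
\item For $v\in\Kk\cap\Oo_x$ the following linear map is onto:
\[
Q(v):\R^N\to\Ww_x,\qquad Q(v)c=\tfrac12\sum_j c_j\,d\alpha_{\xi_j}|_v\big(a_j(v),b_j(v)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Given $v_0\in\Kk$, use (H2) to choose finitely many triples $(\xi,a,b)$ for which the vectors $d\alpha_\xi(a,b)$ span. Extend each $\xi$ to the differential of a function. By (H1), the spaces $\Vv_\xi\cap\ker\alpha_\xi|_v$ form a vector bundle near $v_0$. So $a$ and $b$ extend to sections of this bundle with small support. The spanning property persists near $v_0$, and finitely many such neighbourhoods cover $\Kk$. Finally, multiply the $t_j$ successively by large constants so that $|\xi_j|>|\xi_i|$ on $S_i\cap S_j$ for $i<j$. This gives (1) and does not affect (2) or (3).
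\end{proof}

For $v\in\Oo$, $c\in\R^N$ and $s\in(\R/2\pi\mathbb Z)^N$, we put
\[
w_1(v,c,s)=\sum_j\big(a_j(v)\cos s_j+c_jb_j(v)\sin s_j\big),\qquad D=\sum_j\xi_j\otimes\frac{\p}{\p s_j}.
\]
By Lemma \ref{lem:data}(2),
\begin{equation}\label{eq:first}
\sigma_v(Dw_1)=0 .
\end{equation}
The expression $(\p_{w_1}\sigma)_v(Dw_1)$ is a trigonometric polynomial in $s$. Its mean value is
\[
\tfrac12\sum_jc_j\big((\p_{a_j}\alpha_{\xi_j})(b_j)-(\p_{b_j}\alpha_{\xi_j})(a_j)\big)=Q(v)c.
\]
Therefore
\begin{equation}\label{eq:second}
(\p_{w_1}\sigma)_v(Dw_1)=Q(v)c+\sum_{\nu\neq0}g_\nu(v,c)\,e^{i\nu\cdot s}.
\end{equation}
Here $\nu\cdot s$ runs over $\pm2s_j$ and over $\pm s_i\pm s_j$ with $i\neq j$. By Lemma \ref{lem:data}(1), the covector $\xi_\nu=\sum\nu_j\xi_j$ is nonzero over the support of $g_\nu$. By (H1) there is a smooth solution $k_\nu(v,c)\in\Vv_{\xi_\nu}\otimes\C$ of $i\alpha_{\xi_\nu}(k_\nu)=-g_\nu$, namely the one of least norm. Then $w_2=\sum_\nu k_\nu e^{i\nu\cdot s}$ is real. For small $\delta\geq 0$ we put
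\[
w=\delta w_1+\delta^2w_2 .
\]
By (\ref{eq:first}), (\ref{eq:second}) and Taylor's formula,
\begin{equation}\label{eq:cell}
\sigma_{v+w}(Dw)=\delta^2Q(v)c+\delta^3r(v,c,s,\delta)
\end{equation}
for a smooth function $r$.

\begin{proposition}\label{prop:twist}
Let $\Bb$ be a bounded set of pairs $(v,c)\in L^p_1(\Vv)\times L^p_1(M,\R^N)$ such that $v$ takes values in $\Kk$. For all large $\lambda$ and all $\kappa\in[0,1]$ there is a smooth map $\Psi_{\lambda,\kappa}$ from a neighbourhood of $\Bb$ to the $L^p_1$-sections of $\Oo$. It depends continuously on $\kappa$ and has the following properties.
\begin{enumerate}
\item $\Psi_{\lambda,\kappa}(v,c)\in v+X$ and $\Psi_{\lambda,0}(v,c)=v$.
\item $\|\Psi_{\lambda,\kappa}(v,c)-v\|_{C^0}\le C\lambda^{-1/2}$ on $\Bb$.
\item The map $(v,c)\mapsto\Dd(\Psi_{\lambda,\kappa}(v,c))-\Dd(v)-\kappa^2Q(v)c\in L^p$ and its derivative are bounded on $\Bb$ by $C\lambda^{-1/2}$.
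\end{enumerate}
\end{proposition}

\begin{proof}
Put $\delta=\kappa\lambda^{-1/2}$ and $t=(t_1,\dots,t_N)$. Let $w[v,c]$ be the section $x\mapsto w(v(x),c(x),\lambda t(x))$.

We call a term \emph{bounded} if it has the form
\[
r_0(v,c,\lambda t,\delta)+r_1(v,c,\lambda t,\delta)(\nabla v,\nabla c),
\]
where $r_0,r_1$ are smooth and independent of $\lambda$, and $r_1$ is linear in $(\nabla v,\nabla c)$. Such a term defines a smooth map $L^p_1\times L^p_1\to L^p$. Since $L^p_1\subset C^0$ and the argument $\lambda t$ ranges over a torus, this map and its derivatives are bounded near $\Bb$, independently of $\lambda$ and $\kappa$.

The chain rule gives
\begin{equation}\label{eq:chain}
\nabla w[v,c]=\lambda\,Dw+\delta\cdot(\mbox{bounded}).
\end{equation}
Together with (\ref{eq:cell}) and $\lambda\delta^2=\kappa^2$, this yields
\begin{equation}\label{eq:expansion}
\Dd(v+w[v,c])=\Dd(v)+\kappa^2Q(v)c+\delta\cdot(\mbox{bounded})+\lambda\delta^3\cdot(\mbox{bounded}).
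\end{equation}
Both $\delta$ and $\lambda\delta^3$ are at most $\lambda^{-1/2}$. So in setting (I) we may take $\Psi_{\lambda,\kappa}(v,c)=v+w[v,c]$.

In setting (II), the Fourier coefficient of $w$ at the frequency $\nu$ is divisible by $\xi_\nu$. Hence the skew-symmetrization of $Dw$ vanishes, and (\ref{eq:chain}) shows that $d(w[v,c])$ is $\delta$ times a bounded term. By (\ref{eq:Hodge}), the map $(v,c)\mapsto\Pi w[v,c]\in L^p_1$ and its derivatives are $O(\delta)$. By the contraction principle, the equation
\[
v'+\Pi w[v',c]=v
\]
has a solution $v'\in L^p_1$ which depends smoothly on $(v,c)$, and $v'-v$ is $O(\delta)$ along with its derivative. We put
\[
\Psi_{\lambda,\kappa}(v,c)=v'+w[v',c]=v+(1-\Pi)w[v',c].
\]
Then (1) and (2) are clear. For (3), apply (\ref{eq:expansion}) to $v'$, and use that $\Dd(v)+\kappa^2Q(v)c$ has bounded first and second derivatives near $\Bb$.
\end{proof}

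\subsection{Construction of regular solutions}

\begin{proposition}\label{prop:regular}
Let $(u_z)_{z\in Z}$ be a family of smooth sections of $\Oo$, and let $Z_0\subset Z$ be closed. Suppose that $u_z$ is a regular solution for all $z$ in an open neighbourhood $Z_1$ of $Z_0$. Then there is a family of smooth regular solutions $u_z'\in u_z+X$, arbitrarily $C^0$-close to $u_z$, such that $u'_z=u_z$ for $z\in Z_0$.
\end{proposition}

\begin{proof}
Let $\Kk\subset\Oo$ be a compact neighbourhood of the set of values of all $u_z$, and put $J_z=J_{u_z}$.

\emph{Step 1: solutions of class $L^p_1$.} Choose a continuous function $\kappa:Z\to[0,1]$ which is $0$ on $Z_0$ and $1$ outside $Z_1$. Let $c_z\in C^\infty(M,\R^N)$ be the pointwise solution of least norm of $Q(u_z)c_z=-\Dd(u_z)$. It vanishes for $z\in Z_1$. Hence $(u_z,c_z)$ is a zero of
\[
F_z(v,c)=\Dd(v)+\kappa(z)^2Q(v)c
\]
for every $z\in Z$.

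Let $T_z:X\times L^p_1(M,\R^N)\to L^p(\Ww)$ be the derivative of $F_z$ at this zero. The operator $h\mapsto T_z(J_zh,0)$ is a compact perturbation of the elliptic operator $L_{u_z}J_z$, so it is Fredholm. In particular, the range of $T_z$ is closed. If $\kappa(z)>0$, the range is also dense, because $Q(u_z)$ is pointwise onto. If $\kappa(z)=0$, then $z\in Z_1$, and $T_z$ is onto because $u_z$ is regular. Thus all $T_z$ are onto. By Lemma \ref{lem:inverse} they have a family of right inverses $Y_z$.

The map $y\mapsto F_z((u_z,c_z)+Y_zy)$ vanishes at $0$. Its derivative is within $1/4$ of the identity on a small ball in $L^p(\Ww)$, which can be chosen independently of $z$. By Proposition \ref{prop:twist}, on this ball the maps
\[
y\longmapsto\Dd\big(\Psi_{\lambda,\kappa(z)}((u_z,c_z)+Y_zy)\big)
\]
converge to it in the $C^1$-sense as $\lambda\to\infty$, uniformly in $z$. For large $\lambda$, Lemma \ref{lem:zero} provides a family of zeros $y_z=O(\lambda^{-1/2})$, and $y_z=0$ for $z\in Z_0$.

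Fix a large $\lambda$ and put $U_z=\Psi_{\lambda,\kappa(z)}((u_z,c_z)+Y_zy_z)$. This is a family of $L^p_1$-solutions in $u_z+X$, as $C^0$-close to $u_z$ as we wish, and $U_z=u_z$ on $Z_0$. Each $U_z$ is regular, since the derivative of the displayed map at $y_z$ is invertible and factors through $L_{U_z}|_X$.

\emph{Step 2: smoothing.} By Lemma \ref{lem:elliptic}(1), the operators $L_{U_z}J_z$ are Fredholm. By Lemma \ref{lem:inverse}, the operators $L_{U_z}|_X$ have a family of right inverses $J_zG_z+R_z$, where $R_z$ takes values in a fixed finite-dimensional space of smooth elements of $X$.

Let $\Delta$ be the connection Laplacian in setting (I) and the Hodge Laplacian in setting (II). For $\eps>0$ put
\[
U_z^\eps=u_z+e^{-\eps\Delta}(U_z-u_z).
\]
This is a family of smooth sections in $u_z+X$. It equals $u_z$ on $Z_0$, and it converges to $U_z$ in $L^p_1$ as $\eps\to0$, uniformly in $z$. For small $\eps$, Lemma \ref{lem:zero} applies to
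\[
y\longmapsto\Dd\big(U_z^\eps+R_zy+J_zG_zy\big).
\]
It yields a family of regular solutions $u_z'\in u_z+X$, close to $U_z$ in $L^p_1$, with $u'_z=u_z$ on $Z_0$. By Lemma \ref{lem:elliptic}(2), this is a family of smooth sections.
\end{proof}

\subsection{Deformation of singular solutions}

The perturbations used so far are small only in $C^0$. To move away from singular solutions along a continuous path, we let the amplitude decay faster than any power of the frequency.

\begin{proposition}\label{prop:singular}
Let $(u_z)_{z\in Z}$ be a family of smooth solutions. Then there is a family of smooth solutions $u_{z,r}\in u_z+X$, $r\in[0,1]$, such that $u_{z,0}=u_z$ and $u_{z,r}$ is regular for $r>0$.
\end{proposition}

\begin{proof}
Let $\Kk$ contain the values of all $u_z$. We drop $z$ from the notation. All constructions below are continuous in $z$, and all estimates are uniform in $z$ by compactness. We write $L=L_u$, $J=J_u$, $Q=Q(u)$ and $A=LJ$.

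As $A$ is elliptic and $Q$ is pointwise onto, Lemma \ref{lem:inverse} gives a finite-dimensional space $E\subset C^\infty(M,\R^N)$, independent of $z$, such that $(h,c)\mapsto Ah+Qc$ maps $L^p_{m+1}\times E$ onto $L^p$. Let $Q^*$ be the $L^2$-adjoint of $Q|_E$. The operator $H=AA^*+QQ^*$ is self-adjoint, injective, and elliptic up to a smoothing operator. So it is invertible. The operators
\[
G=A^*H^{-1}:L^p\to L^p_{m+1},\qquad R=Q^*H^{-1}:L^p\to E
\]
satisfy
\begin{equation}\label{eq:GR}
LJG+QR=\id,
\end{equation}
and $R$ has a smooth integral kernel.

For $c\in E$ with $|c|\le1$, we now write $w_1$ for the smooth section $w_1(u,c,\lambda t)$, and we put
\[
\hat w=(1-\Pi)w_1\in X,\qquad \tilde w=\hat w-JGL\hat w\in X .
\]
The $C^k$-norms of $\hat w$ grow polynomially in $\lambda$. By (\ref{eq:first}), $Lw_1$ is bounded in $L^p$ as $\lambda\to\infty$. As in the proof of Proposition \ref{prop:twist}, $\Pi w_1$ is bounded in $L^p_1$. Since $\xi_j\ne0$ on $S_j$, integration by parts shows that the pairing of $w_1$ with a smooth section is $O(\lambda^{-k})$ for all $k$. The same then holds for $\Pi w_1$ and $L\hat w$. This has two consequences.
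\begin{itemize}
\item[(a)] By (\ref{eq:GR}), $L\tilde w=QRL\hat w$. Hence $\|L\tilde w\|_{L^p}=O(\lambda^{-k})$ for all $k$.
\item[(b)] The difference $\tilde w-w_1$ is bounded in $L^p_1$ and converges weakly to $0$. Hence it converges to $0$ in $C^0$.
\end{itemize}

Consider the Taylor expansion
\[
\Dd(u+\omega)=L\omega+B(\omega)+O(\|\omega\|_{L^p_1}^3).
\]
The quadratic term $B(\omega)$ is the sum of $(\p_\omega\sigma)_u(\nabla\omega)$ and of terms containing no derivatives of $\omega$. By (b), the section $\lambda^{-1}B(\tilde w)-(\p_{w_1}\sigma)_u(Dw_1)$ converges to $0$ in $L^p$. The oscillating terms in (\ref{eq:second}) converge weakly to $0$, since $\xi_\nu\neq0$ over their supports. We conclude:
\begin{itemize}
\item[(c)] The section $q=\lambda^{-1}B(\tilde w)-Qc$ is bounded in $L^p$, and $Rq\to0$.
\end{itemize}
Both $\tilde w$ and $q$ are polynomials of degree at most $2$ in $c\in E$. Therefore (a) and (c) also hold for their derivatives with respect to $c$.

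Let $\eta(\lambda)$ be the maximum of $\|L\tilde w\|_{L^p}$ over all $z$ and all $|c|\le1$, and put
\[
\delta=\sqrt{\eta(\lambda)}+e^{-\lambda}.
\]
By (a), $\delta$ decays faster than any power of $\lambda$, and $\eta/\delta\to0$. For $y$ in a small fixed ball in $L^p$, we set $c=Ry$ and
\[
U(y)=u+\delta\tilde w+\lambda\delta^2JG(y-q).
\]
We have $\|\tilde w\|_{L^p_1}=O(\lambda)$. So the Taylor expansion and (\ref{eq:GR}) give
\begin{align*}
\frac{\Dd(U(y))}{\lambda\delta^2}&=\frac{L\tilde w}{\lambda\delta}+\big(y-q-QR(y-q)\big)+(q+QRy)+O(\delta\lambda^2)\\
&=y+\frac{L\tilde w}{\lambda\delta}+QRq+O(\delta\lambda^2).
\end{align*}
The bound on the remainder holds for its $y$-derivative as well. Thus the left hand side converges to $y$ in the $C^1$-sense as $\lambda\to\infty$.

By Lemma \ref{lem:zero}, for all $\lambda\ge\lambda_0$ we obtain a solution $U_\lambda\in u+X$ which depends continuously on $\lambda$. It is regular because the $y$-derivative is invertible. It has the form $u+\delta\hat w+Jh$, where $\delta\hat w\to0$ in $C^\infty$ and $h\to0$ in $L^p_{m+1}$ as $\lambda\to\infty$. Put $U_\infty=u$. By Lemma \ref{lem:elliptic}(2), $(U_\lambda)_{\lambda\in[\lambda_0,\infty]}$ is a family of smooth sections. It remains to substitute $r=\lambda_0/\lambda$.
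\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Part (1) is Proposition \ref{prop:regular} for a single point $Z$ and $Z_0=\emptyset$.

For (2), let $(u_z)_{z\in D^k}$, $k\geq0$, be a family in $\Aa$ which consists of solutions on $\p D^k$. We have to deform it, relative to $\p D^k$, to a family of solutions. Apply Proposition \ref{prop:singular} to the boundary family. Insert a collar on which, going inwards, the family runs from $u_{z,0}$ to $u_{z,1}$, is constant for a while, and then runs back. This does not change the relative homotopy class.

Let $Z\subset D^k$ be a smaller disc whose boundary $Z_0$ lies inside the constant zone. Outside $Z$ the family consists of solutions. On $Z$, we replace it by the family $u'_z$ of Proposition \ref{prop:regular}. If $u_z'$ is $C^0$-close enough to $u_z$, then the linear homotopy between them takes values in $\Oo$. It stays in $u_z+X$, and hence in $\Aa$.
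\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cross products and the symbol of the torsion}\label{sec:symbol}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{$\Sp$-structures}

By (\ref{eq:Lee}), the symbol of the Lee form at $\Phi$ is given by
\begin{equation}\label{eq:symbol}
7\la\alpha_\xi(\dot\Phi),\eta\ra=\la\xi\wedge\dot\Phi,\eta\wedge\Phi\ra,
\end{equation}
where the inner products are those of the metric of $\Phi$. The next lemma contains all the exceptional geometry that we need.

\begin{lemma}\label{lem:key}
Let $\Phi$ be a $\Sp$-form on $\R^8$, and let $\xi,\eta_1,\eta_2$ be orthonormal covectors. Let $\zeta=\Phi(\xi^\#,\eta_1^\#,\eta_2^\#,\cdot)$ be the unit covector dual to their cross product. Let $SL(2,\R)$ act on the span of $\eta_1,\eta_2$, and trivially on its orthogonal complement. Then the pullback of $\alpha_\xi$ under the orbit map $g\mapsto g\Phi$ equals
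\[
\tfrac47\,\mu\otimes\zeta,
\]
where $\mu$ is a contact form on $SL(2,\R)$.
\end{lemma}

\begin{proof}
The group $\Sp$ acts transitively on orthonormal triples. So we may assume that $(\xi,\eta_1,\eta_2)=(e^0,e^2,e^3)$, and then $\zeta=e^1$. With $dz_j=e^{2j}+ie^{2j+1}$ and $\omega=e^{01}+e^{23}+e^{45}+e^{67}$, the points of the orbit are the forms
\[
\Phi_\gamma=\tfrac12\omega^2+\Re\Om,\qquad \Om=dz_0\wedge\gamma\wedge dz_2\wedge dz_3,
\]
where $\gamma=a\,dz_1+b\,d\bar z_1$ and $|a|^2-|b|^2=1$. The coframe $(dz_0,\gamma,dz_2,dz_3)$ is unitary for the metric of $\Phi_\gamma$.

A tangent vector to $SL(2,\R)\cong SU(1,1)$ has the form $\dot\gamma=i\mu\gamma+\nu\bar\gamma$ with $\mu\in\R$ and $\nu\in\C$. This defines an invariant $1$-form $\mu$ on the group. It is a contact form, because the plane $\mu=0$ of symmetric matrices in $\mathfrak{sl}(2,\R)$ is not a subalgebra. Since $e^0\wedge i\,dz_0=e^1\wedge dz_0$, we get
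\[
e^0\wedge\dot\Phi_\gamma=\mu\,e^1\wedge\Re\Om+e^{01}\wedge\Re\big(i\nu\,\bar\gamma\wedge dz_2\wedge dz_3\big).
\]

Expand these forms in the unitary coframe. The monomials of the second summand have type $(3,2)$ or $(2,3)$ and contain exactly one pair of conjugate factors. Those of $\eta\wedge\omega^2$ contain two such pairs, and those of $\eta\wedge\Re\Om$ have type $(4,1)$ or $(1,4)$. So the second summand is orthogonal to $\eta\wedge\Phi_\gamma$ for all $\eta$. For the first summand we have
\[
\la e^1\wedge\Re\Om,\eta\wedge\Phi_\gamma\ra=\la e^1\wedge\Re\Om,\eta\wedge\Re\Om\ra=4\la e^1,\eta\ra .
\]
The last equality follows from $SU(4)$-invariance, as four of the eight real monomials of $\Re\Om$ do not contain $e^1$. Now (\ref{eq:symbol}) gives the claim.
\end{proof}

Since $d\mu\neq0$ on $\ker\mu$, the lemma shows that $\zeta$ is a value of $\alpha_\xi|_\Phi$, and also that $\zeta=d\alpha_\xi|_\Phi(a,b)$ for some $a,b\in\ker\alpha_\xi|_\Phi$. In both cases the arguments are tangent to the orbit.

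\begin{proof}[Proof of Theorem \ref{thm:Spin}]
The $\Sp$-forms constitute a submanifold of $\Vv=\Lambda^4T^*M$. Let $\Oo$ be a fibrewise tubular neighbourhood of it, with projection $\pi$. We use setting (I) with $\Ww=T^*M$ and
\[
\Dd(u)=\theta(\pi\circ u)-\beta.
\]
Its symbol is the pullback of (\ref{eq:symbol}) under the submersion $\pi$. So it suffices to check (H1) and (H2) on the manifold of $\Sp$-forms, and we may assume that $|\xi|=1$.

The stabilizer $G_2$ of $\xi$ acts transitively on the unit covectors orthogonal to $\xi$. Hence each of them occurs as $\zeta$ in Lemma \ref{lem:key}. In addition, $\alpha_\xi(\Phi)=\xi$ by (\ref{eq:symbol}). This proves (H1). As $\xi$ varies, the covectors $\zeta$ span $T^*_xM$, which proves (H2).

Now apply Theorem \ref{thm:general}, with $\Aa$ the set of all smooth sections of $\Oo$, and compose the resulting approximations and homotopies with $\pi$.
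\end{proof}

\subsection{$G_2$-structures}

\begin{proof}[Proof of Theorem \ref{thm:G2}]
We take $\Vv=\Lambda^4T^*M$ and $\Oo=\Lambda^4_+$. By (\ref{eq:product}), the symbol of $-\tau_0e^0+\frac{24}7\tau_1$ is the restriction of (\ref{eq:symbol}) to the forms $\Phi=e^0\wedge\varphi+\psi$ and to covectors $\xi\in T^*_xM$. If $\xi,\eta_1,\eta_2\in T^*_xM$, then the orbit in Lemma \ref{lem:key} consists of such forms. Given a unit covector $\xi$, we choose a $G_2$-frame with $\xi=e^1$.

For (1), we use setting (II) with $\Dd(\psi)=\tau_0-f$. The pair $(\eta_1,\eta_2)=(e^2,e^3)$ gives $\zeta=-e^0$. So the symbol of $\tau_0$ pulls back to the contact form $\frac47\mu$. The group $SL(2,\R)$ fixes $e^{23}$, so by (\ref{eq:psi}) the orbit of $\psi$ lies in
\[
\psi+e^1\wedge\Lambda^3T^*_xM=\psi+\Vv_\xi .
\]
Hence (H1) and (H2) hold. Theorem \ref{thm:general}(1) gives the approximation statement. By Theorem \ref{thm:general}(2), the inclusion of the coclosed structures with $\tau_0=f$ into all coclosed structures is a weak homotopy equivalence. Finally, the inclusion of the coclosed structures into all $G_2$-structures on a closed manifold is a homotopy equivalence by \cite[Theorem 1.8]{CN}.

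For (2), we use setting (I) with $\Dd(\psi)=(\tau_0-f,\tau_1-\beta)$. The pairs $(e^2,e^3)$ and $(e^2,e^4)$ give $\zeta=-e^0$ and $\zeta=-e^7$, respectively. The stabilizer $SU(3)$ of $\xi$ acts transitively on the unit covectors in $T^*_xM$ orthogonal to $\xi$, so all of them occur as $\zeta$. The symbol maps the variation $\dot\varphi=\varphi$ to $(0,\xi/3)$. This proves (H1), and (H2) follows by varying $\xi$. Theorem \ref{thm:general} completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The 16 classes of $G_2$- and 4 classes of $\Sp$-structures}\label{sec:classes}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We say that a structure lies \emph{strictly} in a class if it lies in no smaller class. Equivalently, the class lists exactly those components of the torsion, or of the corresponding bracket, which are not identically zero.

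\begin{corollary}\label{cor:classes}
On a closed manifold, each homotopy class of $G_2$-structures contains structures lying strictly in each of the eight classes containing $V_{27}$. Each homotopy class of $\Sp$-structures contains structures lying strictly in $W_{48}$ and in $W_8\oplus W_{48}$.
\end{corollary}

\begin{proof}
A conformal change adds an arbitrary exact form to $\tau_1$ or $\theta$, and it rescales the other components. So it suffices to treat the classes without $V_7$ or $W_8$. Let $f$ be the constant $0$ or $1$. The equations $d\varphi=f\psi$, $d\psi=0$ and $d\Phi=0$ are preserved under $C^0$-limits, as they hold in the sense of distributions. Thus, if a structure violates one of them, so do all structures $C^0$-close to it.

By Theorem \ref{thm:G2}(1), the given homotopy class contains a coclosed structure with $\tau_0=f+1$. Approximate it by a coclosed structure with $\tau_0=f$. Then $d\varphi\ne f\psi$, so $\tau_3\not\equiv0$. This gives the classes $V_{27}$ and $V_1\oplus V_{27}$.

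Next, take a structure with $\tau_1\not\equiv0$. By Theorem \ref{thm:G2}(2), we can approximate it by one with $\tau_0=f$ and $\tau_1=0$. Then $d\psi\neq0$ and $d\varphi\neq f\psi$, so that $\tau_2\not\equiv0$ and $\tau_3\not\equiv0$. This gives $V_{14}\oplus V_{27}$ and $V_1\oplus V_{14}\oplus V_{27}$.

Finally, approximating a non-closed $\Sp$-structure by a balanced one gives the class $W_{48}$.
\end{proof}

Table \ref{table} places this result within the classification, for closed connected manifolds. The third to fifth rows summarize known facts, see \cite{CMS}, \cite{CI}, \cite{IPP}.

\begin{table}[htbp]
\caption{}\label{table}
\begin{tabular}{|c||l|}
\hline
Classes & Existence\\ \hline\hline
all classes containing $V_{27}$ & in every homotopy class\\ \hline
$W_{48}$, $W_8\oplus W_{48}$ & in every homotopy class\\ \hline
$\{0\}$, $V_7$, $W_8$ & locally conformally torsion-free\\ \hline
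$V_1$, $V_1\oplus V_7$ & conformally nearly parallel, unless $\tau_0=0$\\ \hline
$V_1\oplus V_{14}$ & never strictly\\ \hline
$V_{14}$, $V_7\oplus V_{14}$, $V_1\oplus V_7\oplus V_{14}$ & not treated here\\ \hline
\end{tabular}
\end{table}

\begin{corollary}\label{cor:minimal}
Let $M^7$ be a closed spin manifold and $H\in\R$. Then $M^7$ embeds as a hypersurface of constant mean curvature $H$ in a possibly incomplete manifold with a torsion-free $\Sp$-structure.
\end{corollary}

\begin{proof}
Give $M^7$ a real analytic structure and a real analytic background metric. By Theorem \ref{thm:general}(1), as applied in the proof of Theorem \ref{thm:G2}(1), there is a closed smooth regular solution $\psi$ of $\tau_0=\frac47H$.

We repeat Step 2 in the proof of Proposition \ref{prop:regular} with real analytic data. We approximate $\psi$ by a finite part of its expansion into eigenforms of the Hodge Laplacian, which is closed and analytic. We define $J$ by means of such an approximation, and we let $R$ take values in a space spanned by exact eigenforms. The remaining unknown $h=Gy$ then solves an analytic elliptic equation, so it is analytic \cite[Chapter 6]{Mo}. This gives a real analytic coclosed structure with $\tau_0=\frac47H$.

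By \cite{Br2}, every real analytic coclosed $G_2$-structure is induced on $\{0\}\times M^7$ by a torsion-free structure $dt\wedge\varphi_t+\psi_t$ on $(-\eps,\eps)\times M^7$. This form is closed, so $\p_t\psi_t=d\varphi_t$. Hence
\[
\p_t\mathrm{vol}=\tfrac14\varphi\wedge\p_t\psi=\tfrac74\tau_0\,\mathrm{vol}.
\]
So the trace of the second fundamental form is $H$.
\end{proof}

\begin{corollary}
On a closed manifold, every homotopy class of $G_2$- or $\Sp$-structures contains a structure which minimizes the $L^2$-norm of the torsion among all structures inducing the same metric.
\end{corollary}

\begin{proof}
Such a structure is defined by a unit spinor $\eta$, and the norm of its torsion is a constant multiple of $|\nabla\eta|$. The spinor is harmonic if and only if $\tau_0=\tau_1=0$ \cite{ACFH}, or $\theta=0$ \cite{MM}, respectively. By the Lichnerowicz formula,
\[
\int|\nabla\eta|^2=\int|\mathsf D\eta|^2-\tfrac14\int\mathrm{Scal},
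\]
where $\mathsf D$ is the Dirac operator. The last term depends only on the metric. So the structures provided by Theorems \ref{thm:G2} and \ref{thm:Spin} for $f=0$ and $\beta=0$ are minimizers.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We record three standard facts in the form in which they were used. Families of operators are continuous in the operator norm.

\begin{lemma}\label{lem:inverse}
Let $T_z:X_1\to X_2$ and $J_z:X_0\to X_1$ be families of operators between Banach spaces such that $T_z$ is onto and $T_zJ_z$ is Fredholm. Let $X_1'\subset X_1$ be a dense subspace. Then there are a finite-dimensional subspace $K\subset X_1'$ and families $G_z:X_2\to X_0$ and $R_z:X_2\to K$ with $T_z(J_zG_z+R_z)=\id$.
\end{lemma}

\begin{proof}
The range of $T_zJ_z$ is closed and of finite codimension, and $T_z(X_1')$ is dense. So for each $z$ there is a finite-dimensional $K\subset X_1'$ such that $(h,k)\mapsto T_z(J_zh+k)$ is onto on $X_0\times K$. Surjectivity is an open condition, so by compactness one $K$ works for all $z$. These surjective Fredholm operators have right inverses. The Neumann series gives continuous right inverses locally in $z$, and we patch them by a partition of unity.
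\end{proof}

\begin{lemma}\label{lem:zero}
Let $F$ be a $C^1$-map from the closed ball of radius $r$ in a Banach space to that space. Suppose that $\|DF-\id\|\le\frac12$ and $\|F(0)\|\le\frac r2$. Then $F$ has a unique zero $y$ in the ball, and $\|y\|\le2\|F(0)\|$. If $F$ depends continuously on a parameter, then so does $y$.
\end{lemma}

\begin{proof}
The map $\id-F$ is a contraction of the ball.
\end{proof}

\begin{lemma}\label{lem:elliptic}
Suppose that $\Dd$ satisfies {\rm (H1)}, and let $(u_z)$ be a family of smooth sections of $\Oo$. There is an $\eps>0$ such that the following holds for every $L^p_1$-section $v$ with $\|v-u_z\|_{C^0}\le\eps$.
\begin{enumerate}
\item The operator $L_vJ_{u_z}:L^p_{m+1}\to L^p$ is Fredholm.
\item If $\Dd(v)=0$ and $v=v_0+J_{u_z}h$, where $v_0$ is smooth and $h\in L^p_{m+1}$, then $v$ is smooth. If moreover $z\in Z$, $v_0\in C^\infty$ and $h\in L^p_{m+1}$ depend continuously on a parameter in a compact metric space, then so does $v\in C^\infty$.
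\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
L_v\dot v=\sigma_v(\nabla\dot v)+(\p_{\dot v}\sigma)_v(\nabla v)+(\p_{\dot v}\rho)(v).
\]
The last two terms factor through the compact embedding $L^p_1\subset C^0$. For small $\eps$, the operator $\sigma_v\nabla J_{u_z}$ is elliptic, and it is close in norm to the Fredholm operator $\sigma_{u_z}\nabla J_{u_z}$. This proves (1).

In (2), the section $h$ solves the linear elliptic system
\[
\sigma_v(\nabla J_{u_z}h)=-\sigma_v(\nabla v_0)-\rho(v)
\]
of order $m+1$. We have $v\in C^{0,\gamma}$ for some $\gamma\in(0,1)$. If $v\in C^{k,\gamma}$, then the coefficients and the right hand side are of class $C^{k,\gamma}$. Elliptic regularity \cite[Chapter 6]{Mo} then gives $h\in C^{k+m+1,\gamma}$, so that $v\in C^{k+1,\gamma}$. By induction, $v$ is smooth. For a compact set of parameters, the Schauder estimates bound each $C^k$-norm of $v$ uniformly. Together with continuity in $C^0$, this implies continuity in $C^\infty$.
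\end{proof}

\end{document}
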